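\documentclass[11pt,reqno]{amsart}
\usepackage{amssymb,hyperref}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{assump}[thm]{Assumption}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rmk}[thm]{Remark}
\numberwithin{equation}{section}
\newcommand\RR{\mathbb{R}}
\newcommand\PP{\mathbb{P}}
\newcommand\EE{\mathbb{E}}
\newcommand\cA{\mathcal{A}}
\newcommand\cK{\mathcal{K}}
\newcommand\cS{\mathcal{S}}
\newcommand\eps{\varepsilon}
\newcommand\Om{\Omega}
\DeclareMathOperator*{\osc}{osc}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\diam}{diam}

\begin{document}

\title[Boundary Harnack principles on convex domains]{Boundary Harnack principles for degenerate parabolic equations with measurable coefficients on convex domains}
\author{Claude}
\date{Autonomous unpublished manuscript}

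\begin{abstract}
We consider nondivergence parabolic equations with measurable coefficients on a bounded convex set, with a diffusion matrix comparable to a concave matrix function. The class contains Kimura operators on arbitrary polytopes and operators of Wishart type. Solutions vanish on the absorbing faces, and may vanish on any further part of the boundary. We prove a Carleson estimate, a boundary Harnack principle, a backward Harnack inequality, and the H\"older continuity of quotients of solutions, all in scale-invariant form. For the associated diffusions we obtain the doubling property of transition probabilities and hitting distributions, and uniform exponential convergence to a unique quasi-stationary distribution.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

We prove boundary Harnack principles for parabolic equations that degenerate along the boundary of a bounded convex set $\Om\subset\RR^n$, and whose coefficients are only measurable. The main examples are the generalized Kimura operators of population genetics, introduced by Epstein and Mazzeo \cite{EM1}. For smooth coefficients on a manifold with corners, Epstein and Pop \cite{EP1} obtained such principles by dividing the solution by a product of boundary defining functions. On a polytope that is not simple, or when the coordinates remain correlated at a corner, this product no longer gives the rate at which solutions vanish. We use instead a property that the covariances of the Wright--Fisher, Feller and Wishart processes have in common: they are \emph{concave} functions of the state. Our operators have the form
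\begin{equation}\label{eq:L}
Lu=\sum_{i,j=1}^n a_{ij}(t,x)u_{x_ix_j}+\sum_{i=1}^n b_i(t,x)u_{x_i}+c(t,x)u,
\end{equation}
where $a=(a_{ij})$ is symmetric and comparable to a concave matrix function. We write $L_0:=L-c$, and $M[\xi]:=M\xi\cdot\xi$ for a symmetric matrix $M$.

\subsection{Local solutions near the boundary}\label{sec:local}

We fix a constant $K\geq2$. A constant is called \emph{universal} if it depends only on $n$ and $K$. Our first hypothesis concerns the geometry.

\begin{assump}\label{as:geom}
The set $\Om$ is open and convex, and $\{|x|<1/K\}\subset\Om\subset\{|x|<K\}$. The nonnegative symmetric matrices $A(x)$, $x\in\Om$, satisfy:
\begin{enumerate}
\item[1.] The function $x\mapsto A(x)[\xi]$ is concave for every $\xi$, and $K^{-1}I\leq A(0)\leq KI$.
\item[2.] Let $\rho$ be the length distance on $\bar\Om$ of the Riemannian metric $A^{-1}$, and put
$$B_r(x):=\{y\in\bar\Om:\rho(x,y)<r\},\qquad \delta(x):=\rho(x,\partial\Om).$$
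For all $x\in\bar\Om$ and $r\in(0,1]$ there is a point $x^r\in B_r(x)$ with $\delta(x^r)\geq r/K$.
\end{enumerate}
\end{assump}

We write $\Om=\{x:\ell(x)>0\hbox{ for all }\ell\in\cA\}$, where $\cA$ is a compact family of nonconstant affine functions with $\ell(0)=1$. The degeneracy typical of Kimura operators is
\begin{equation}\label{eq:tangent}
A(x)[\nabla\ell]\leq K\ell(x),\quad\forall\,x\in\Om.
\end{equation}
If \eqref{eq:tangent} holds for all $\ell\in\cA$, then condition 2 is automatic, with a larger $K$; see Lemma \ref{lem:cork}. Thus on every convex body we may take $A=\dist(x,\partial\Om)I$. On every polytope, with $\cA$ finite, we may also take
\begin{equation}\label{eq:polytope}
A(x)[\xi]:=\min\Big\{\sum_{\ell\in\cA}\ell(x)\lambda_\ell^2:\ \sum_{\ell\in\cA}\lambda_\ell\nabla\ell=\xi\Big\}.
\end{equation}
On a simplex this is comparable to the Wright--Fisher covariance $x_i(\delta_{ij}-x_j)$.

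Let $U$ be a relatively open subset of $\RR\times\bar\Om$, and put $U^\circ:=U\cap(\RR\times\Om)$.

\begin{assump}\label{as:coeff}
The coefficients of $L$ are Borel functions, and on $U^\circ$ they satisfy:
\begin{enumerate}
\item[1.] $K^{-1}A\leq a\leq KA$, \ $|b|\leq K$, and $-K\leq c\leq0$.
\item[2.] There are compact, possibly empty, families with $\cA=\cA^T\cup\cA^\pitchfork$ such that
\begin{align}
b\cdot\nabla\ell&\leq(1-K^{-1})\frac{a[\nabla\ell]}{\ell}+K\ell,&&\forall\,\ell\in\cA^T,\label{eq:T}\\
b\cdot\nabla\ell&\geq K^{-1}-K\ell,&&\forall\,\ell\in\cA^\pitchfork,\label{eq:R1}
\end{align}
and, for all $x\in\Om$,
\begin{equation}\label{eq:R2}
\int_0^\infty\sup_{\ell\in\cA^\pitchfork}\frac{A(x)[\nabla\ell]}{(\ell(x)+\sigma)^2}\,d\sigma\leq K.
\end{equation}
\end{enumerate}
\end{assump}

In the language of \cite{EM2,EP1}, condition \eqref{eq:T} says that the weight of the face $\{\ell=0\}$ stays below $1$. The weight may be zero or change sign. Condition \eqref{eq:R1} says that the weight is positive. Inequality \eqref{eq:R2} implies \eqref{eq:tangent} for $\ell\in\cA^\pitchfork$. Up to the value of $K$, it follows from \eqref{eq:tangent} when $\cA^\pitchfork$ is finite, and it always holds when $A=\dist(x,\partial\Om)I$. The sign of $c$ is a normalization, obtained by multiplying solutions by an exponential in $t$. The absorbing boundary is
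$$\partial^T\Om:=\{x\in\bar\Om:\ell(x)=0\hbox{ for some }\ell\in\cA^T\}.$$

Solutions of $u_t=Lu$ on $U$ are defined in \S\ref{sec:sol}. They vanish on $\partial^T\Om$. The rest of the boundary may be divided in any way into a part where they vanish and a part where no condition is imposed. Two solutions are \emph{compatible} if all their linear combinations are solutions, which expresses that they obey the same boundary condition. We set
$$Q_r(t,x):=(t-r^2,t)\times B_r(x),\qquad \widehat Q_r(t,x):=[t-9r^2,t+9r^2]\times\bar B_{6r}(x).$$
Suprema of solutions, and inequalities between them, refer to points of $U^\circ$.

\subsubsection{Boundary Harnack principles}

Our first main result is

\begin{thm}[Carleson estimate and boundary Harnack principle]\label{thm:BHP}
Suppose that Assumptions \ref{as:geom} and \ref{as:coeff} hold. There is a universal constant $H$ with the following property. Let $r\leq1$ and $\widehat Q_r(t,x)\subset U$, and let $v\geq0$ be a solution on $U$. Then
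\begin{equation}\label{eq:Carleson}
\sup_{Q_r(t,x)}v\leq H\,v(t+r^2,x^r).
\end{equation}
If $v>0$ on $U^\circ$, and $u$ is a solution compatible with $v$, then
\begin{equation}\label{eq:BHP}
\sup_{Q_{r/4}(t,x)}\frac{|u|}{v}\leq H\,\frac{\sup_{Q_r(t,x)}|u|}{v(t-r^2,x^r)}.
\end{equation}
\end{thm}

At small scales the time lag in these estimates can be reversed, and this gives the regularity of quotients.

\begin{thm}[Backward Harnack inequality and H\"older continuity of quotients]\label{thm:Holder}
Suppose that Assumptions \ref{as:geom} and \ref{as:coeff} hold. There are universal constants $H$ and $\alpha\in(0,1)$ with the following property. Let $R\leq1$ and $\widehat Q_R(t,x)\subset U$. Let $u,v$ be compatible solutions on $U$, with $v>0$ on $U^\circ$, and put $\Theta:=v(t+R^2,x^R)/v(t-R^2,x^R)$. Then, for $0<r\leq R/4$,
\begin{align}
\sup_{Q_r(t,x)}v&\leq H\Big(1+\frac{\Theta r}{R}\Big)v(t-r^2,x^r),\label{eq:backward}\\
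\osc_{Q_r(t,x)}\frac uv&\leq H\Big(\frac{\Theta r}{R}\Big)^\alpha\osc_{Q_{R/4}(t,x)}\frac uv.\label{eq:Holder}
\end{align}
In particular, $u/v$ extends to a function on $U$ that is locally $\alpha$-H\"older continuous for the distance $|t-s|^{1/2}+\rho(x,y)$.
\end{thm}

When $A=I$ and $\cA^T=\cA$, every bounded drift satisfies \eqref{eq:T} for a suitable $K$. We then recover, in convex domains, the theorems of Fabes, Safonov and Yuan \cite{FSY}. For degenerate operators the closest results are \cite[Theorems 1.3 and 1.5]{EP1}. Theorems \ref{thm:BHP} and \ref{thm:Holder} go beyond them in four respects: (a) the coefficients are measurable in $(t,x)$; (b) the domain need not be a manifold with corners; (c) in an orthant, the coefficient of $u_{x_ix_j}$ may have size $\sqrt{x_ix_j}$ rather than $x_ix_j$; (d) the weights of the Dirichlet faces need not vanish, and the constants do not depend on the Dirichlet set.

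For positive weights and no Dirichlet condition, Harnack inequalities were proved in \cite{EM2,EP3} under regularity and structure conditions on the coefficients. H\"older estimates for measurable coefficients are due to Daskalopoulos and Lee \cite{DL} at a single face, and to Zhang and Du \cite[Theorem 1.1]{ZD} in an orthant. For the homogeneous equation, estimates of this kind are the case $v=1$ of our theorems. Dong and Jeon \cite{DJ} prove higher-order boundary Harnack principles at a single degenerate face, under a Dini-type condition on the coefficients. Hara \cite{Hara} gives an axiomatic boundary Harnack principle for elliptic problems in uniform domains. We know of no earlier parabolic boundary Harnack principle for measurable coefficients at a degenerate corner.

The main difficulty is that there are no model coordinates and no dilations. The intrinsic balls can have $n$ different side lengths, which depend irregularly on the center and the radius. We prove that these balls are convex, and that a linear change of variables puts the operator on each of them into a normal form with universal bounds (Lemma \ref{lem:normal}). We then construct a barrier for a thin layer along the whole boundary, which treats all strata at once (Proposition \ref{prop:layer}).

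Several ideas are borrowed. The convexity argument is the one used for concave mobilities in optimal transport \cite{DNS}, and affine normalization is familiar from \cite{CG}. The iteration in Lemma \ref{lem:positive} is that of De Silva and Savin \cite{DS1,DS2}. The proofs of the Carleson, backward and doubling estimates adapt the growth lemma arguments of \cite{FSY,SY}. Boundary conditions are encoded through differences of solutions also in \cite{Hara}.

\subsubsection{The rate of vanishing at a corner}\label{sec:orthant}

To recover the setting of \cite{EP1}, we take
$$\Om=(0,2)^{n_1}\times(-2,2)^{n-n_1},\qquad U\subset\RR\times[0,1)^{n_1}\times(-1,1)^{n-n_1},$$
with the center of $\Om$ in the role of the origin. We let $A$ be diagonal, with entries $x_i(2-x_i)$ for $i\leq n_1$ and $4-x_i^2$ for $i>n_1$. Let $\cA^T=\{x_1,\ldots,x_{n_0}\}$, where $n_0\leq n_1$, and put $\Pi(x):=x_1\cdots x_{n_0}$. The rate of vanishing found in \cite[Theorem 1.3]{EP1} persists for measurable coefficients.

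\begin{thm}[Carleson and Hopf--Oleinik estimates]\label{thm:rate}
In this setting, suppose that Assumption \ref{as:coeff} holds, that $|b_i|\leq Kx_i$ for $i\leq n_0$, and that $|a_{ij}|\leq Kx_ix_j$ for distinct $i,j\leq n_0$. Let $r\leq1$ and $\widehat Q_r(t,x)\subset U$, and let $u\geq0$ be a natural solution on $U$, in the sense of Definition \ref{def:sol}. Then, with a universal constant $H$,
$$\frac{u(t-r^2,x^r)}{H\,\Pi(x^r)}\leq\frac u\Pi\leq H\,\frac{u(t+r^2,x^r)}{\Pi(x^r)}\quad\hbox{on }Q_{r/4}(t,x).$$
\end{thm}

\begin{rmk}[The cleanness condition]
Suppose that the weights $x_ib_i/a_{ii}$ are continuous up to the boundary. Near any boundary point, each of them is either less than $2/3$ or greater than $1/3$. Hence part 2 of Assumption \ref{as:coeff} holds locally. Theorems \ref{thm:BHP} and \ref{thm:Holder} therefore apply to the diffusion killed on the whole boundary, without the cleanness condition of \cite{EP1}; see Lemma \ref{lem:caloric}. We do not treat the process that keeps running on a face whose weight vanishes.
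\end{rmk}

\begin{rmk}[Operators of Wishart type]\label{rmk:Wishart}
Let $\Om$ be the set of symmetric $m\times m$ matrices with $0<X<I$, centered at $I/2$. Put $A(X)[\xi]:=\tr(\xi(X-X^2)\xi)$. Let $\cA=\cA^\pitchfork$ consist of the functions $2X[e]$ and $2(I-X)[e]$, where $|e|=1$. Then $A$ is concave and \eqref{eq:tangent} holds. For $U\subset\RR\times\{X<I/2\}$, Theorems \ref{thm:BHP} and \ref{thm:Holder} remain true with $\cA^T=\emptyset$ if \eqref{eq:R1} and \eqref{eq:R2} are replaced by
\begin{equation}\label{eq:Wishart}
a[\xi]\leq2\tr(\xi X\xi),\qquad b\geq(m-1+K^{-1})I-KX.
\end{equation}
Only Lemma \ref{lem:Phi} is affected, and we prove it in both cases. Condition \eqref{eq:Wishart} covers the Wishart processes \cite{Bru} with any parameter greater than $m-1$, and their measurable perturbations that respect \eqref{eq:Wishart}.
\end{rmk}

\subsection{Global solutions}

For solutions on the whole domain, the estimates hold with no time lag.

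\begin{thm}[Quotients of global solutions]\label{thm:global}
Suppose that Assumptions \ref{as:geom} and \ref{as:coeff} hold with $U=(0,\infty)\times\bar\Om$. Let $u,v$ be compatible solutions, with $v>0$ on $U^\circ$. There is a universal constant $H$ such that, for $t\geq1$:
\begin{enumerate}
\item[(i)] $\sup_\Om v(t,\cdot)\leq Hv(t,0)$.
\item[(ii)] If $u\geq0$, then $\sup_{[1,\infty)\times\Om}u/v\leq H\inf_{[1,\infty)\times\Om}u/v$.
\item[(iii)] $\osc_{[t,\infty)\times\Om}u/v\leq He^{-t/H}\osc_{[1,\infty)\times\Om}u/v<\infty$.
\end{enumerate}
\end{thm}

Part (ii) corresponds to \cite[Theorem 1.8]{EP1}.

\begin{rmk}[A bounded drift is not enough]
Part 2 of Assumption \ref{as:coeff} cannot be omitted. On $(0,1)$ let $L=x(1-x)\partial_x^2+b\partial_x$, where $b$ is smooth, $|b|\leq1$, $b(0)=1$, and $b=-1$ on $[\eps,1]$. Let $u$ be the smooth solution with initial value $x^2$, given by \cite{EM1}. Since $Lx^2\leq4\eps$, we have $u(1,0)\leq4\eps$. The interior estimates on $(1/4,3/4)$ bound $u(1,1/2)$ from below, independently of $\eps<1/4$. So (ii), with $v=1$, fails as $\eps\to0$.
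\end{rmk}

\subsection{Applications}\label{sec:appl}

Suppose now that $c=0$ and that the coefficients do not depend on $t$. Let $\Gamma$ be any closed set with $\partial^T\Om\subset\Gamma\subset\partial\Om$. By an \emph{$L$-diffusion killed on $\Gamma$} we mean a continuous strong Markov process $(X_t,\PP_x)$ on $\bar\Om$, stopped at $\zeta:=\inf\{t\geq0:X_t\in\Gamma\}$, with two properties. It spends no time on $\partial\Om$ before $\zeta$, and $\varphi(X_{t\wedge\zeta})-\int_0^{t\wedge\zeta}L\varphi(X_s)\,ds$ is a martingale for every smooth $\varphi$. As in \cite{ZD}, we take the process as given, and we do not assume uniqueness in law. In genetics, with $\Gamma=\partial\Om$, the time $\zeta$ is the first time at which an allele is lost.

\begin{thm}[Doubling and quasi-stationarity]\label{thm:prob}
Suppose that Assumptions \ref{as:geom} and \ref{as:coeff} hold with $U=\RR\times\bar\Om$, and let $X$ be an $L$-diffusion killed on $\Gamma$. There is a universal constant $H$ such that:
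\begin{enumerate}
\item[(i)] If $x\in\bar\Om$, $y\in\Om$, $r\leq1/6$ and $t\geq40r^2+\rho(x,y)^2$, then
$$\PP_y(t<\zeta,\,X_t\in B_{2r}(x))\leq H\,\PP_y(t<\zeta,\,X_t\in B_r(x)).$$
\item[(ii)] If in addition $x\in\partial^T\Om$, then
$$\PP_y(|\zeta-t|\leq4r^2,\,\rho(x,X_\zeta)\leq2r)\leq H\,\PP_y(|\zeta-t|\leq r^2,\,\rho(x,X_\zeta)\leq r).$$
\item[(iii)] The process has exactly one quasi-stationary distribution $\pi$. For every initial law $\nu$ on $\bar\Om\setminus\Gamma$,
$$\|\PP_\nu(X_t\in\cdot\mid t<\zeta)-\pi\|_{TV}\leq He^{-t/H},\quad\forall\,t\geq0.$$
\end{enumerate}
\end{thm}

Part (ii) is due to Safonov and Yuan \cite{SY} for uniformly parabolic operators, and to Epstein and Pop \cite{EP2} for smooth, clean Kimura operators. Results like (iii) were obtained for multidimensional Feller diffusions, by Lyapunov methods, in \cite[Theorem 4.1]{CV}.

\section{Solutions with partial Dirichlet conditions}\label{sec:sol}

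With measurable coefficients there is no Dirichlet form, so we work with a viscosity notion of solution. Boundary points outside $\partial^T\Om$ are tested in the same way as interior points. We identify a subset of $\bar\Om$ with the cylinder over it.

\begin{defn}[Subsolutions]
An upper semicontinuous function $w$ is a \emph{subsolution at} $P\in U$ if there is no smooth function $\varphi$ such that, for some relative neighborhood $V\subset U$ of $P$,
$$\varphi(P)=w(P),\qquad\varphi\geq w\hbox{ on }V,\qquad\inf_{V^\circ}(\varphi_t-L\varphi)>0.$$
A function is a \emph{supersolution} at $P$ if its negative is a subsolution at $P$. The class $\cS(U)$ consists of the upper semicontinuous functions $w:U\to[0,\infty)$ that vanish on $\partial^T\Om$ and are subsolutions at every point where $w>0$.
\end{defn}

Let $\chi\geq0$ be continuous on $U$ and smooth off $\partial^T\Om$, with $\chi_t\geq L\chi$ on $U^\circ$. Nonnegative constants qualify, because $c\leq0$. The definition gives at once
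\begin{equation}\label{eq:closure}
w\in\cS(U)\quad\Longrightarrow\quad(w-\chi)^+\in\cS(U).
\end{equation}

\begin{defn}[Solutions]\label{def:sol}
A function $u\in C(U^\circ)$ is a \emph{solution on} $U$ if:
\begin{enumerate}
\item[1.] It is a subsolution and a supersolution at every point of $U^\circ$.
\item[2.] Both $u^+$ and $u^-$ are restrictions of functions in $\cS(U)$.
\end{enumerate}
It is a \emph{natural} solution if, moreover, it extends continuously to $U$ and the extension satisfies condition 1 at every point outside $\partial^T\Om$.
\end{defn}

\begin{rmk}
The weak solutions of \cite{EP1} are smooth up to the boundary and vanish on $\partial^T\Om$, by \cite[Theorem 1.2]{EP1}. If $f=\varphi-u$ has a local minimum equal to zero on the other faces, then $f_t=0$ and $Lf\geq0$ there, because the normal diffusion vanishes and the drift points inward. So these solutions are natural, and any two of them are compatible. For measurable coefficients, Lemma \ref{lem:caloric} shows that the caloric functions of an $L$-diffusion killed on $\Gamma$ are mutually compatible solutions.
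\end{rmk}

The only global property of subsolutions that we need is

\begin{lem}[Comparison with barriers]\label{lem:comp}
Let $G\subset\bar\Om$ be relatively open, let $[s,t]\times\bar G\subset U$, and let $w\in\cS(U)$. Let $\varphi\geq0$ be continuous on $[s,t]\times\bar G$. Assume that at each point of $(s,t)\times(G\setminus\partial^T\Om)$ the function $\varphi$ is touched from above, locally, by a smooth $\widetilde\varphi$ with $\widetilde\varphi_t\geq L_0\widetilde\varphi$ at the nearby points of $U^\circ$. If $w\leq\varphi$ on $\{s\}\times\bar G$ and on $[s,t)\times(\bar G\setminus G)$, then $w\leq\varphi$ on $[s,t)\times\bar G$.
\end{lem}

\begin{proof}
Otherwise, for small $\eta>0$, the function $(w-\varphi)(\tau,z)-\eta/(t-\tau)$ has a positive maximum $k$ at a point $P\in(s,t)\times G$. Then $w(P)>0$, so $P\notin\partial^T\Om$. The positive function $\widetilde\varphi+k+\eta/(t-\tau)$ touches $w$ from above at $P$. Since $c\leq0$, applying $\partial_t-L$ to it gives at least $\eta/(t-s)^2$ near $P$. This is a contradiction.
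\end{proof}

\section{Estimates on intrinsic cylinders}

The goal of this section is Proposition \ref{prop:layer}, which bounds a subsolution by its values away from the boundary, up to a small error. From now on Assumptions \ref{as:geom} and \ref{as:coeff} are in force. The letter $C$ denotes universal constants, and $C_\eps$ may also depend on $\eps$. All radii are bounded by a universal constant.

We put $|\xi|_x^2:=A(x)^{-1}[\xi]$. The curves that define $\rho$ are absolutely continuous and meet $\partial\Om$ at finitely many times. For $p\in\Om$, $z\in\bar\Om$ and $\theta\in(0,1]$, concavity gives $A(z+\theta(p-z))\geq\theta A(p)$. Integrating along the segment, we find
\begin{equation}\label{eq:segment}
\rho(z,z+\theta(p-z))\leq2\sqrt\theta\,|p-z|_p.
\end{equation}
Moving two points $y,z\in\bar\Om$ toward $p$ in this way, and joining the new points by a segment, gives
\begin{equation}\label{eq:three}
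\rho(y,z)\leq2\sqrt\theta\,(|p-y|_p+|p-z|_p)+\theta^{-1/2}|y-z|_p.
\end{equation}
With $p=0$ this yields $\rho(y,z)\leq C|y-z|^{1/2}$. Since $-y/K^2\in\Om$ for $y\in\Om$, we also have $A(y)\leq(1+K^2)A(0)$. Hence $\rho$ is a bounded distance which induces the usual topology.

\begin{lem}[Normal form on a ball]\label{lem:normal}
Every ball $B=B_r(x)$ is convex. Let $p$ be its centroid, and define the dual Euclidean norms
$$\|\xi\|:=|\xi|_p/r,\qquad\|\xi\|_*^2:=r^2A(p)[\xi].$$
Let $D(y)$ be the $\|\cdot\|$-distance from $y$ to $\partial\Om$. Then:
\begin{enumerate}
\item[(i)] $C^{-1}\min\{1,D(y)\}\|\xi\|_*^2\leq r^2A(y)[\xi]\leq C\|\xi\|_*^2$ for $y\in B\cap\Om$, and $r^2\|\xi\|\leq C|\xi|$.
\item[(ii)] If $y,z$ are joined in $B$ by a curve of length $l$, then $\|y-z\|\leq Cl/r$. In particular, the $\|\cdot\|$-diameter of $B$ is at most $C$.
\item[(iii)] If $y\in B$, $z\in\bar\Om$ and $\|y-z\|\leq1$, then $\rho(y,z)\leq Cr\|y-z\|^{1/2}$. In particular, if $y\in B$ and $\delta(y)\geq\eps r$ with $\eps\leq1$, then $D(y)\geq\eps^2/C$.
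\end{enumerate}
\end{lem}

\begin{proof}
The function $|\xi|_y^2=\sup_\eta(2\xi\cdot\eta-A(y)[\eta])$ is jointly convex in $(y,\xi)$. Two points of $B$ are the endpoints of curves on $[0,1]$ that start at $x$ and have speed at most some $r'<r$. A convex combination of these curves also has speed at most $r'$. So $B$ is convex. It has interior points, and therefore $p\in B\cap\Om$.

By the classical property of the centroid, $p-(y-p)/n\in\bar B$ for all $y\in B$. Concavity then gives $A(y)\leq(n+1)A(p)$. This is the upper bound in (i), and (ii) follows from it.

Let $y\in B\cap\Om$. By (ii), $y+\tau(y-p)\in\bar\Om$ for $\tau=\min\{1,D(y)\}/C$. Hence $A(y)\geq\frac\tau{1+\tau}A(p)$, which is the lower bound in (i). By \eqref{eq:segment}, applied with the origin in place of $p$, we have $(1-s)x\in B$ for $s=r^2/C$. Thus $(n+1)A(p)\geq sA(0)$, which is the last inequality in (i). Finally, (iii) is \eqref{eq:three} with $\theta=\|y-z\|$.
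\end{proof}

We use one result from the theory of nondegenerate equations, the Krylov--Safonov theorem \cite{KS2} in its form for viscosity solutions \cite{Wang,KST}. Suppose that $\lambda I\leq a\leq\lambda^{-1}I$ and $|b|,|c|\leq\lambda^{-1}$ on a Euclidean cylinder. Let $Q^-$ and $Q^+$ be smaller cylinders, away from the parabolic boundary, with $Q^-$ ending before $Q^+$ begins. Then continuous nonnegative solutions satisfy $\sup_{Q^-}u\leq N\inf_{Q^+}u$, and continuous nonnegative supersolutions satisfy $\|u\|_{L^{p_0}(Q^-)}\leq N\inf_{Q^+}u$. The constants $N$ and $p_0>0$ depend only on $n$, $\lambda$ and the cylinders. Only Pucci's extremal inequalities are needed for this, and they follow from our definition of sub- and supersolutions.

\begin{lem}[Interior estimates]\label{lem:interior}
Let $\eps\in(0,1)$. Let $y,y'\in B_r(x)$ satisfy $\delta(y),\delta(y')\geq\eps r$, and let $\eps r^2\leq s'-s\leq r^2/\eps$. Let $u$ be continuous and nonnegative on $(s-\eps r^2,s']\times(B_{2r}(x)\cap\Om)\subset U^\circ$.
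\begin{enumerate}
\item[(a)] If $u$ is a solution, then $u(s,y)\leq C_\eps u(s',y')$.
\item[(b)] If $u$ is a supersolution, then $\inf_{(s-\eps r^2,s)\times B_{\eps r/2}(y)}u\leq C_\eps u(s',y')$.
\end{enumerate}
\end{lem}

\begin{proof}
Use the norm of $B_{2r}(x)$. The segment $[y,y']$ lies in $B_r(x)$ and has $\|\cdot\|$-length at most $C$. Since $D$ is concave, $D\geq\eps^2/C$ on it. For a large universal $C'$, let $T$ be the $\|\cdot\|$-neighborhood of the segment of radius $\eps^2/C'$. Then $D\geq\eps^2/(2C)$ on $T$. By Lemma \ref{lem:normal}(iii), $T\subset B_{2r}(x)$, and the $\|\cdot\|$-ball of the same radius about $y$ lies in $B_{\eps r/2}(y)$.

Choose coordinates that are orthonormal for $\|\cdot\|$, and divide time by $r^2$. By Lemma \ref{lem:normal}(i), the operator is then uniformly parabolic on $T$, with $\lambda=\eps^2/C$. We apply the Krylov--Safonov theorem along a chain of at most $C_\eps$ cylinders over $T$.
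\end{proof}

Given $y\in\bar\Om$ and $r>0$, use the norm of $B_{2r}(y)$ and put $\phi(z):=C\|z-y\|^2$. By Lemma \ref{lem:normal}, for suitable constants,
\begin{equation}\label{eq:phi}
\phi(y)=0,\qquad\phi\geq1\hbox{ on }\{\rho(y,\cdot)=r\},\qquad L_0\phi\leq Cr^{-2}\hbox{ on }B_r(y).
\end{equation}

\begin{lem}[Confinement]\label{lem:confine}
Let $w\in\cS(U)$, $[s,t]\times\bar B_r(y)\subset U$, and $k,S\geq0$. Assume that $w\leq k$ on $\{s\}\times\bar B_r(y)$ and $w\leq k+S$ on $[s,t)\times\bar B_r(y)$. Then $w(\tau,y)\leq k+CS(t-s)/r^2$ for $s\leq\tau<t$.
\end{lem}

\begin{proof}
Apply Lemma \ref{lem:comp} with $\varphi=k+S(\phi+C(\tau-s)/r^2)$.
\end{proof}

To handle the faces with positive weight we use a regularized logarithmic barrier, modeled on the characteristic function of a convex cone \cite{Vin}. Put $d(x):=\min_{\ell\in\cA^\pitchfork}\ell(x)$.

\begin{lem}\label{lem:Phi}
Let $\cA^\pitchfork\neq\emptyset$. There are functions $\Phi_\sigma(x)$, smooth in $(\sigma,x)\in(0,1]\times\bar\Om$, and $f_\sigma(x)\geq0$, such that $A[\nabla\Phi_\sigma]\leq C/\sigma$ and $\int_0^1f_\sigma\,d\sigma\leq C$ on $\Om$, and
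\begin{equation}\label{eq:Phi}
L_0\Phi_\sigma\leq f_\sigma-\frac1{C(d+\sigma)}\quad\hbox{on }U^\circ.
\end{equation}
The same is true in the setting of Remark \ref{rmk:Wishart}.
\end{lem}

\begin{proof}
Let $\cK$ be the convex hull of $\cA^\pitchfork$, which has dimension at most $n$. Let $\nu$ be the Lebesgue measure of its affine span, or the point mass if $\cK$ is a point. With $q:=n+1$, define
$$\Phi_\sigma(x):=\frac1q\log\int_\cK(\ell(x)+\sigma)^{-q}\,d\nu(\ell).$$
Fix $x$, and let $\langle\cdot\rangle$ be the average over $\cK$ with weight $(\ell(x)+\sigma)^{-q}$. Then
$$\nabla\Phi_\sigma=-\Big\langle\frac{\nabla\ell}{\ell+\sigma}\Big\rangle,\qquad D^2\Phi_\sigma\leq(q+1)\Big\langle\frac{\nabla\ell\otimes\nabla\ell}{(\ell+\sigma)^2}\Big\rangle.$$
Let $g_\sigma(x)$ be the integrand in \eqref{eq:R2}. The inequalities $A[\nabla\ell]^{1/2}\leq g_\sigma^{1/2}(\ell+\sigma)$ and \eqref{eq:R1} are convex conditions on $\ell$, so they hold on $\cK$. By \eqref{eq:tangent} we get $A[\nabla\Phi_\sigma]\leq g_\sigma\leq K/\sigma$. Moreover,
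$$L_0\Phi_\sigma\leq f_\sigma-K^{-1}\langle(\ell+\sigma)^{-1}\rangle,\qquad f_\sigma:=K+(q+1)Kg_\sigma.$$

Put $e:=d(x)+\sigma$ and $\cK_j:=\{\ell\in\cK:\ell(x)+\sigma\leq2^je\}$. The homothety of ratio $2^{-j}$ about a minimizer of $\ell(x)$ maps $\cK_j$ into $\cK_1$. So $\nu(\cK_j)\leq2^{jn}\nu(\cK_1)$, and
$$\int_\cK(\ell(x)+\sigma)^{-q}\,d\nu\leq\sum_{j\geq1}(2^{j-1}e)^{-q}2^{jn}\nu(\cK_1)=4^q(2e)^{-q}\nu(\cK_1).$$
Thus $\cK_1$ carries at least the fraction $4^{-q}$ of the weight. Hence $\langle(\ell+\sigma)^{-1}\rangle\geq4^{-q}/(2e)$, which proves \eqref{eq:Phi}.

In the setting of Remark \ref{rmk:Wishart} we take $\Phi_\sigma:=-\log\det(X+\sigma I)$, which is convex. Let $\lambda_i$ be the eigenvalues of $X$, and put $R_i:=(\lambda_i+\sigma)^{-1}$. Then $A[\nabla\Phi_\sigma]\leq\sum\lambda_iR_i^2\leq m/\sigma$. Computing in an eigenbasis of $X$, and using \eqref{eq:Wishart} and $\lambda_iR_i\leq1$, we obtain
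\begin{align*}
L_0\Phi_\sigma&\leq2\sum_i\lambda_iR_i^2+\sum_{i\neq j}\lambda_iR_iR_j-(m-1+K^{-1})\sum_iR_i+Km\\
&\leq\Big(2\sum_i\lambda_iR_i^2+Km\Big)-K^{-1}\sum_iR_i.
\end{align*}
This gives the result, since $\int_0^1\lambda_iR_i^2\,d\sigma\leq1$ and $d=2\min_i\lambda_i$ on $U$.
\end{proof}

The first term in \eqref{eq:Phi} has a bounded integral in $\sigma$, while the integral of the second grows logarithmically at the boundary. Averaging over $\sigma$ therefore lets an arbitrarily weak inward drift dominate the diffusion. This is the idea behind

\begin{prop}[Boundary layer estimate]\label{prop:layer}
Let $w\in\cS(U)$, $r\leq1$, $\bar Q_r(t,x)\subset U$, and $\eps\in(0,1/2)$. Then
\begin{equation}\label{eq:layer}
\sup_{Q_{r/2}(t,x)}w\leq\sup_{Q_r(t,x)\cap\{\delta\geq\eps r\}}w+\frac C{\log(1/\eps)}\sup_{Q_r(t,x)}w.
\end{equation}
\end{prop}

\begin{proof}
We may assume that $\eps$ is smaller than a universal constant. Let $k$ and $S$ be the first and second suprema on the right. Fix $(s,y)\in Q_{r/2}(t,x)$ with $\delta(y)<\eps r$. Put $h:=r/4$ and $G:=B_h(y)\cap\{\delta<\eps r\}$. We use the norm of $B_{2h}(y)$, and write $\hat\ell:=\ell/\|\nabla\ell\|_*$. Then $D=\min_\cA\hat\ell$, and Lemma \ref{lem:normal}(ii) gives $D\leq C\eps<1$ on $G$.

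\smallskip\noindent\textbf{Step 1} (The absorbing faces). Let $\gamma:=1/(2K)$. For $\ell\in\cA^T$, condition \eqref{eq:T} gives
\begin{equation}\label{eq:power}
L_0\hat\ell^\gamma\leq\tfrac12\hat\ell^\gamma-\gamma^2\hat\ell^{\gamma-2}a[\nabla\hat\ell].
\end{equation}
By Lemma \ref{lem:normal}(i), it follows that on $G$
\begin{equation}\label{eq:power2}
h^2L_0\hat\ell^\gamma\leq\hat\ell^\gamma-C^{-1}D\,\hat\ell^{\gamma-2}.
\end{equation}
Let $\psi$ be the minimum of $1$ and of the functions $\hat\ell^\gamma$, $\ell\in\cA^T$. It is continuous. At each point of $G\setminus\partial^T\Om$ it is touched from above by one of these functions, say $\widetilde\psi$, and $h^2L_0\widetilde\psi\leq2$ nearby.

\smallskip\noindent\textbf{Step 2} (The faces with positive weight). Put
$$\Psi(z):=h^{-2}\int_{\eps h^2}^{h^2}(\Phi_\sigma(z)-\Phi_\sigma(y))\,d\sigma,$$
or $\Psi:=0$ if $\cA^\pitchfork=\emptyset$. By Lemma \ref{lem:Phi}, $|\Phi_\sigma(z)-\Phi_\sigma(y)|\leq C\rho(y,z)/\sqrt\sigma$. Hence $|\Psi|\leq C_1$ on $\bar G$, with $C_1$ universal, and
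\begin{equation}\label{eq:Psi}
h^2L_0\Psi\leq C-C^{-1}\log\frac{d+h^2}{d+\eps h^2}\leq C.
\end{equation}

\smallskip\noindent\textbf{Step 3} (The barrier). We claim that near each point $z\in G\setminus\partial^T\Om$, for a suitable choice of $\widetilde\psi$,
\begin{equation}\label{eq:gain}
h^2L_0(\widetilde\psi+\Psi)\leq-C^{-1}\log(1/\eps).
\end{equation}
Choose $\ell\in\cA$ with $\hat\ell(z)=D(z)\leq C\eps$. If $\ell\in\cA^T$, then $\hat\ell(z)>0$, and we take $\widetilde\psi=\hat\ell^\gamma$. By \eqref{eq:power2}, $h^2L_0\widetilde\psi\leq2-\eps^{\gamma-1}/C$ near $z$, and \eqref{eq:gain} follows. If $\ell\in\cA^\pitchfork$, then \eqref{eq:tangent} at the centroid $p$, together with Lemma \ref{lem:normal}(ii), gives
$$\|\nabla\ell\|_*^2\leq4Kh^2\ell(p)\leq Ch^2(\ell(z)+\|\nabla\ell\|_*)\leq Ch^2\|\nabla\ell\|_*.$$
So $d(z)\leq\ell(z)\leq C\eps h^2$, and \eqref{eq:gain} follows from \eqref{eq:Psi}.

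Let $\phi$ be as in \eqref{eq:phi} for the ball $B_h(y)$, and define
$$\varphi(\tau,z):=k+S\Big(\phi(z)+\frac{(\tau-s)^2}{h^4}+\frac{C_2}{\log(1/\eps)}\big(\psi(z)+\Psi(z)+C_1\big)\Big).$$
Choose $s'$ with $s<s'<\min\{t,s+h^2\}$. By \eqref{eq:gain}, for a large universal $C_2$ the function $\varphi$ is a barrier as in Lemma \ref{lem:comp} on $[s-h^2,s']\times\bar G$. We have $\varphi\geq S\geq w$ where $\tau=s-h^2$ or $\rho(y,z)=h$, and $\varphi\geq k\geq w$ where $\delta(z)=\eps r$. Hence $w(s,y)\leq\varphi(s,y)$, which is \eqref{eq:layer}.
\end{proof}

Letting $\eps\to0$, we see that the supremum of $w\in\cS(U)$ over a relatively open set $V$ equals its supremum over $V^\circ$. We use this fact without comment, and we identify $u^\pm$ with their extensions in $\cS(U)$.

\begin{lem}[Decay at the absorbing boundary]\label{lem:decay}
There is a universal $\eta_1\in(0,1/2)$ with the following property. If $x\in\partial^T\Om$, $r\leq1$, $\bar Q_r(t,x)\subset U$ and $w\in\cS(U)$, then $\sup_{Q_{\eta_1r}(t,x)}w\leq\frac12\sup_{Q_r(t,x)}w$.
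\end{lem}

\begin{proof}
Let $S:=\sup_{Q_r(t,x)}w$. Use the norm of $B_r(x)$, and choose $\ell\in\cA^T$ with $\ell(x)=0$. By \eqref{eq:power}, the function $\chi:=e^{\tau-t+1}(C\hat\ell/\eps^2)^\gamma$ satisfies $\chi_t\geq L\chi$. By Lemma \ref{lem:normal}(iii), $\chi\geq1$ on $Q_r(t,x)\cap\{\delta\geq\eps r\}$. By \eqref{eq:closure} we may apply \eqref{eq:layer} to $(w-S\chi)^+$. For a small universal $\eps$, this gives $w\leq S\chi+S/4$ on $Q_{r/2}(t,x)$. It remains to note that $\hat\ell\leq C\eta_1$ on $B_{\eta_1r}(x)$, by Lemma \ref{lem:normal}(ii).
\end{proof}

\section{Proofs of the boundary Harnack principles}

\subsection{Local solutions}

We first show that a supersolution which is large away from the boundary, and only slightly negative near it, is in fact nonnegative.

\begin{lem}\label{lem:positive}
There are universal constants $\eps_0\leq1/K$ and $\eta_0<1$ with the following property. Let $w$ be a continuous supersolution on $U^\circ$ with $w^-\in\cS(U)$. Let $r\leq1$, $\bar Q_r(t,x)\subset U$ and $\mu\geq0$. If
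$$w\geq-\eta_0\mu\hbox{ on }Q_r(t,x),\qquad w\geq\mu\hbox{ on }Q_r(t,x)\cap\{\delta\geq\eps_0r\},$$
then $w\geq0$ on $Q_{r/2}(t,x)$.
\end{lem}

\begin{proof}
Put $\eps:=2\eps_0$, and assume that $\eps\leq1/(8K)$. Fix $(s,y)\in Q_{r/2}(t,x)$ with $y\in\Om$, and write $Q_h=Q_h(s,y)$. Let $P(h,\mu)$ be the statement that $w\geq-\eta_0\mu$ on $Q_h$ and $w\geq\mu$ on $Q_h\cap\{\delta\geq\eps h\}$. By hypothesis, $P(r/2,\mu)$ holds. We show that $P(h,\mu)$ implies $P(h/2,\eta_0\mu)$. Iteration and continuity then give $w(s,y)\geq0$.

Let $(s',z)\in Q_{h/2}$ with $\delta(z)\geq\eps h/2$, and put $h':=2K\eps h\leq h/4$. Then $\delta(z^{h'})\geq2\eps h$, so that $w\geq\mu$ on the part of $Q_h$ over $B_{\eps h}(z^{h'})$. Apply Lemma \ref{lem:interior}(b) to $w+\eta_0\mu$ on the ball $B_{h'}(z)$, with parameter $1/(4K)$ and times $s'-(h')^2$ and $s'$. We obtain $w(s',z)+\eta_0\mu\geq\mu/C$, where $C\geq1$ does not depend on $\eps$. With $\eta_0:=1/(2C)$, this gives $w(s',z)\geq\eta_0\mu$.

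Next, \eqref{eq:layer} gives $w^-\leq C\eta_0\mu/\log(1/\eps)$ on $Q_{h/2}$. This is at most $\eta_0^2\mu$ if $\eps$ is small.
\end{proof}

\begin{lem}\label{lem:quotient}
Let $u,w$ be compatible solutions on $U$, let $h\leq1$, and let $\bar Q_{2h}(t,x)\subset U$. If $w\geq0$ on $Q_{2h}(t,x)$, then
$$w(t-h^2,x^h)\,|u|\leq C\Big(\sup_{Q_h(t,x)}|u|\Big)w\quad\hbox{on }Q_{h/4}(t,x).$$
\end{lem}

\begin{proof}
We may assume that $w(t-h^2,x^h)=\sup_{Q_h(t,x)}|u|=1$. By Lemma \ref{lem:interior}(a), $w\geq1/C$ on $Q_{h/2}(t,x)\cap\{\delta\geq\eps_0h/2\}$. For a small universal $\beta$, Lemma \ref{lem:positive} applies to $w\pm\beta u$ on $Q_{h/2}(t,x)$.
\end{proof}

We are ready for the

\begin{proof}[Proof of Theorem \ref{thm:BHP}]
Estimate \eqref{eq:BHP} is contained in Lemma \ref{lem:quotient}. To prove \eqref{eq:Carleson}, put $E:=v(t+r^2,x^r)$. We first show that there is a universal exponent $\beta$ such that
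\begin{equation}\label{eq:chain}
v\leq C\eta^{-\beta}E\quad\hbox{on }Q_{2r}(t,x)\cap\{\delta\geq\eta r\},\qquad0<\eta<1/2.
\end{equation}
Let $(s,y)$ lie in this set. Put $h_j:=2^{-j-1}r$, and let $k$ be the first index with $h_k\leq\eta r$. We apply Lemma \ref{lem:interior}(a) along the chain
$$(s,y),\ (s+h_k^2,y^{h_k}),\ (s+h_{k-1}^2,y^{h_{k-1}}),\ \ldots,\ (s+h_0^2,y^{h_0}),\ (t+r^2,x^r).$$
The last step uses the ball $B_{3r}(x)$, and the others use balls centered at $y$. Each step costs a universal factor, and $k\leq\log_2(1/\eta)$. This proves \eqref{eq:chain}.

On $Q_{2r}(t,x)$ define $\kappa(s,y):=2r-\max\{\rho(x,y),\sqrt{t-s}\}$, and let $N:=\sup\kappa^\beta v$, which is finite. Fix $(s,y)$ in this cylinder with $y\in\Om$, and put $h:=\kappa(s,y)/2$. Then $\kappa\geq h$ on $Q_h(s,y)$. By continuity, \eqref{eq:layer} and \eqref{eq:chain},
$$v(s,y)\leq C\Big(\frac r{\eps h}\Big)^\beta E+\frac{C}{\log(1/\eps)}\,h^{-\beta}N.$$
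Multiply by $(2h)^\beta$, take the supremum, and choose $\eps$ small. We get $N\leq Cr^\beta E+N/2$. Since $\kappa\geq r$ on $Q_r(t,x)$, estimate \eqref{eq:Carleson} follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:Holder}]
Write $Q_r=Q_r(t,x)$, and put
$$m(r):=\sup_{Q_r}v,\qquad g(r):=v(t-r^2,x^r),\qquad f(r):=m(r)/g(r).$$
Applying Lemma \ref{lem:interior}(a) along radii whose consecutive ratios lie in $[2,4]$, we find a universal $\beta$ such that
\begin{equation}\label{eq:g}
g(r)\leq(r/r')^\beta g(r'),\qquad0<2r'\leq r\leq R.
\end{equation}
The same lemma gives $\Theta\geq1/C$.

\smallskip\noindent\textbf{Step 1} (The backward inequality). Let $M$ be large, and let $Mh\leq R$. Denote by $k$ the supremum of $v$ over $(t-5h^2,t-4h^2)\times B_{Mh/2}(x)$. By \eqref{eq:Carleson} and Lemma \ref{lem:interior}(a),
$$k\leq C\sup_{y\in B_{Mh/2}(x)}v(t-3h^2,y^h)\leq C_M\,g(h).$$
Let $S_j$ be the supremum of $(v-k)^+$ over $[t-\frac92h^2,t)\times B_{jM_0h}(x)$. If the universal constant $M_0$ is large, Lemma \ref{lem:confine} on balls of radius $M_0h$ gives $S_j\leq S_{j+1}/2$ whenever $(j+1)M_0\leq M/2$. Therefore
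$$m(h)\leq k+S_1\leq C_M\,g(h)+C2^{-M/(2M_0)}m(Mh).$$
Divide by $g(h)$ and use \eqref{eq:g}. We fix $M$ so large that $CM^\beta2^{-M/(2M_0)}\leq1/M$, and obtain
$$f(h)\leq C+M^{-1}f(Mh),\qquad Mh\leq R.$$
For $R/(2M)\leq h\leq R/2$, estimates \eqref{eq:Carleson} and \eqref{eq:g} give $f(h)\leq C\Theta$. By iteration, $f(r)\leq C(1+\Theta r/R)$, which is \eqref{eq:backward}.

\smallskip\noindent\textbf{Step 2} (Decay of the oscillation). Let $r\leq r_0:=\min\{R/4,R/\Theta\}$, and put $h:=r/2$. Let $\lambda_-$ and $\lambda_+$ be the infimum and the supremum of $u/v$ over $Q_r$. They are finite by \eqref{eq:BHP}. Both $u-\lambda_-v$ and $\lambda_+v-u$ are nonnegative on $Q_r$, and one of them, say $w$, satisfies $w(t-h^2,x^h)\geq\frac12(\lambda_+-\lambda_-)g(h)$. By Step 1, $f(h)\leq C$. Lemma \ref{lem:quotient}, applied to $v$ and $w$, now gives $w\geq(\lambda_+-\lambda_-)v/C$ on $Q_{r/8}$. Hence
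$$\osc_{Q_{r/8}}\frac uv\leq(1-C^{-1})\osc_{Q_r}\frac uv.$$
Since $r/r_0\leq C\Theta r/R$, iteration yields \eqref{eq:Holder}.

For fixed $R$, the number $\Theta$ and the right side of \eqref{eq:BHP} are locally bounded functions of $(t,x)$. The H\"older continuity of $u/v$ follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:rate}]
The hypotheses give $|L\Pi|\leq\lambda\Pi$, with $\lambda$ universal. So $\Pi_+:=e^{\lambda(\tau-t)}\Pi$ is a smooth supersolution, and $\Pi_-:=e^{-\lambda(\tau-t)}\Pi$ is a smooth subsolution. For $i\leq n_0$, the function $\sqrt{x_i}$ is Lipschitz for $\rho$ and is at least $\delta/C$. Hence
$$\sup_{B_r(x)}\Pi\leq C\,\Pi(y),\quad\forall\,y\in B_r(x)\hbox{ with }\delta(y)\geq\eps_0r/2.$$
For a large universal $N$, consider
$$w_1:=N\,\frac{u(t+r^2,x^r)}{\Pi(x^r)}\,\Pi_+-u,\qquad w_2:=u-\frac{u(t-r^2,x^r)}{N\,\Pi(x^r)}\,\Pi_-.$$
Both are supersolutions. We have $w_1^-\in\cS(U)$ by \eqref{eq:closure}, and $w_2^-\in\cS(U)$ because $u$ is natural. On $Q_{r/2}(t,x)$, the hypotheses of Lemma \ref{lem:positive} hold for $w_1$ by \eqref{eq:Carleson}, and for $w_2$ by Lemma \ref{lem:interior}(a). So both functions are nonnegative on $Q_{r/4}(t,x)$.
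\end{proof}

\subsection{Global solutions}

\begin{proof}[Proof of Theorem \ref{thm:global}]
For $s\geq1/2$, put $N_s(u):=\sup_{(s,\infty)\times\Om}|u|$. Let $r:=1/10$. By Lemma \ref{lem:comp} with $G=\bar\Om$, the number $N_s(u)$ is finite and equals the supremum over $(s,s+r^2)\times\Om$. Let $w\geq0$ be a solution. By \eqref{eq:Carleson} and Lemma \ref{lem:interior}(a),
$$N_s(w)\leq C\sup_xw(s+2r^2,x^r)\leq Cw(\tau,y),$$
whenever $\tau\in[s+\frac14,s+1]$, and $y=0$ or $\delta(y)\geq r/K$. Taking $w=v$ and $s=t-\frac12$ gives (i).

If $u$ is compatible with $w$, then Lemma \ref{lem:quotient} gives
$$N_s(w)\,|u|\leq CN_s(u)\,w$$
for times in $[s+\frac12,s+1]$. By Lemma \ref{lem:comp}, this persists for all later times. With $s=1/2$ and $w=v$, we see that $u/v$ is bounded on $[1,\infty)\times\Om$. If $u\geq0$, we may exchange $u$ and $v$, and (ii) follows.

Let $m_j$ and $M_j$ be the infimum and the supremum of $u/v$ over $[j,\infty)\times\Om$. After a translation in time, (ii) applies to $u-m_jv$ and gives $M_{j+1}-m_j\leq H(m_{j+1}-m_j)$. Thus $M_{j+1}-m_{j+1}\leq(1-H^{-1})(M_j-m_j)$, which proves (iii).
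\end{proof}

The doubling estimates come from a comparison principle in the exterior of a cylinder.

\begin{prop}[Exterior comparison]\label{prop:exterior}
Let $r\leq1/2$ and $U=(\RR\times\bar\Om)\setminus\bar Q_r(0,x)$. Let $u,v\geq0$ be compatible solutions on $U$, with $u\leq1$, and $u=0$ for $t<-r^2$. Then
$$v(r^2,x^r)\,u(t,y)\leq Cv(t,y),\qquad y\in\Om,\quad t\geq\max\{4r^2,\rho(x,y)^2\}.$$
\end{prop}

\begin{proof}
We may assume that $v(r^2,x^r)=1$. Put $w:=Nv-u$ and $h_k:=2^{k+1}r$, and define
$$P_k:=[h_k^2,4h_k^2]\times B_{Mh_k}(x),\qquad G_k:=(2h_k^2,3h_k^2)\times\big(B_{2h_k}(x)\cap\{\delta\geq h_k/(2K)\}\big).$$
The universal constants $M\geq\max\{8,\diam_\rho\bar\Om\}$ and $N$ will be chosen in this order. Let $\mu_k:=\inf_{G_k}w$. We prove by induction that $w\geq0$ on $P_k$, up to the first $k$ with $Mh_k>\diam_\rho\bar\Om$. For this $k$ we have $B_{Mh_k}(x)=\bar\Om$, and Lemma \ref{lem:comp} gives $w\geq0$ at all later times. The proposition then follows.

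By Lemma \ref{lem:interior}(a), $w\geq N/C_M-1$ on $(\frac12h_0^2,5h_0^2)\times(B_{2Mh_0}(x)\cap\{\delta\geq\eps_0h_0/2\})$. In particular, $\mu_0\geq N/C_M-1$. Since $w\geq-1$ everywhere, Lemma \ref{lem:positive} on cylinders of radius $h_0/2$ gives $w\geq0$ on $P_0$, if $N$ is large.

Suppose that $w\geq0$ on $P_0\cup\dots\cup P_k$, and that $Mh_k\leq\diam_\rho\bar\Om$, so that $h_k\leq1$. For $j<k$, the set $(2h_j^2,12h_j^2)\times B_{8h_j}(x)$ lies in $P_j\cup P_{j+1}$. Lemma \ref{lem:interior}(b) gives $\mu_{j+1}\geq\kappa\mu_j$, where $\kappa>0$ is universal and independent of $M$. Hence $\mu_k\geq\kappa^k\mu_0$.

To bound the negative part, put
$$S_j:=\sup\{w^-(t,y):t<4h_k^2,\ \rho(x,y)\geq Mh_j/2\},\qquad0\leq j\leq k,$$
with $\sup\emptyset=0$. Then $S_0\leq1$. Let $j\geq1$ and $\rho(x,y)=Mh_j/2$. By the induction hypothesis, $w^-(t,y)=0$ for $h_j^2<t<4h_k^2$. For $t\leq h_j^2$, recall that $w^-$ vanishes before time $-r^2$. Lemma \ref{lem:confine} on $[-h_j^2,2h_j^2]\times\bar B_{Mh_j/4}(y)$ therefore gives $w^-(t,y)\leq CM^{-2}S_{j-1}$. By Lemma \ref{lem:comp} on $G=\{\rho(x,\cdot)>Mh_j/2\}$, we conclude that $S_j\leq CM^{-2}S_{j-1}$.

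We fix $M$ so that $CM^{-2}\leq\kappa$. Then $w^-\leq\kappa^k$ on $(h_k^2,4h_k^2)\times\bar\Om$, and by Lemma \ref{lem:comp} also at all later times. Now Lemma \ref{lem:interior}(b), applied to $w+\kappa^k$, gives
$$w\geq(\mu_0/C_M-1)\kappa^k\quad\hbox{on }(\tfrac72h_k^2,17h_k^2)\times\big(B_{3Mh_k}(x)\cap\{\delta\geq\eps_0h_k/2\}\big).$$
We choose $N$ so large that $\mu_0/C_M-1\geq1/\eta_0$. Lemma \ref{lem:positive} on cylinders of radius $h_k/2$ then shows that $w\geq0$ on $P_{k+1}$.
\end{proof}

We end this section with the

\begin{proof}[Proof of Theorem \ref{thm:prob}]
By the strong Markov property, each pair $u,v$ below is caloric on the set indicated. By Lemma \ref{lem:caloric}, it is a compatible pair of solutions there.

(i) For $t>0$, let $u(t,y)$ and $v(t,y)$ be the probabilities on the left and on the right. Set both equal to zero for $t\leq0$. They are caloric outside $\bar Q_{2r}(0,x)$. If $\rho(y,x^{r/2})<r/(4K)$, then $B_{r/(4K)}(y)\subset B_r(x)\cap\Om$. By the martingale property for the function in \eqref{eq:phi}, the process started at $y$ leaves this ball by time $t$ with probability at most $Ct/r^2$. So $v(t,y)\geq1/2$ for such $y$ and for $0<t<r^2/C$. Lemma \ref{lem:interior} gives $v(4r^2,x^{2r})\geq1/C$, and Proposition \ref{prop:exterior} applies with radius $2r$.

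(ii) For $t\in\RR$, let $u(t,y)$ and $v(t,y)$ be the two probabilities. They are caloric on $\RR\times\Om$, and also outside $\bar Q_{3r}(4r^2,x)$. Moreover, $u=0$ for $t<-4r^2$. By \eqref{eq:survive}, $v\geq1/2$ on $Q_{\eta_1r/2}(0,x)$. Lemma \ref{lem:interior} gives $v(13r^2,x^{3r})\geq1/C$. We apply Proposition \ref{prop:exterior} with radius $3r$, after translating time by $4r^2$.

(iii) For a Borel function $0\leq f\leq1$, let $u(t,y):=\EE_y[f(X_t);t<\zeta]$ and $v(t,y):=\PP_y(t<\zeta)$. These functions are caloric for $t>0$, and $v>0$ over $\Om$ by the argument in (i). By Theorem \ref{thm:global}(iii), the oscillation of $u/v$ over $[t,\infty)\times\Om$ is at most $He^{-t/H}$, uniformly in $f$. So the conditional laws converge in total variation, at this rate, to a law $\pi$ that does not depend on $y\in\Om$.

If $y\in\partial\Om\setminus\Gamma$, there are arbitrarily small $s>0$ with $\PP_y(s<\zeta)>0$ and $\PP_y(s<\zeta,X_s\in\partial\Om)=0$. The Markov property at time $s$ extends the estimate to $y$. For a general initial law, the conditional law is a mixture of those with fixed starting points, so the estimate holds for it too. Passing to the limit in the Markov property shows that $\pi$ is quasi-stationary. The estimate shows that there is no other quasi-stationary law.
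\end{proof}

\appendix
\section{Auxiliary results}

\begin{lem}\label{lem:cork}
Suppose that $\Om$ and $A$ satisfy Assumption \ref{as:geom}, except possibly for condition 2. If \eqref{eq:tangent} holds for all $\ell\in\cA$, then condition 2 holds with a larger universal constant.
\end{lem}

\begin{proof}
By \eqref{eq:tangent}, $|\sqrt{\ell(y)}-\sqrt{\ell(z)}|\leq\frac12\sqrt K\rho(y,z)$ for every $\ell\in\cA$. At the point $y=(1-s)x$ every $\ell$ is at least $s$, while at each boundary point some $\ell$ vanishes. So $\delta(y)\geq2\sqrt{s/K}$. By \eqref{eq:segment}, $\rho(x,y)\leq2K^{3/2}\sqrt s$. We take $s=r^2/(16K^3)$.
\end{proof}

Let $X$ be an $L$-diffusion killed on $\Gamma$, as in \S\ref{sec:appl}. A bounded Borel function $u$ on $U$ is \emph{caloric} if it vanishes on $\Gamma$ and
$$u(t,x)=\EE_x\,u(t-\tau,X_\tau),\quad\forall\,(t,x)\in V,$$
for every relatively open $V\Subset U$. Here $\tau$ is the minimum of $\zeta$ and the exit time of $(t-s,X_s)$ from $V$.

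\begin{lem}\label{lem:caloric}
Suppose that Assumptions \ref{as:geom} and \ref{as:coeff} hold on $U$. Then every caloric function on $U$ is a solution on $U$. Since caloric functions form a vector space, any two of them are compatible.
\end{lem}

\begin{proof}
Bounded caloric functions of a strong Markov diffusion with bounded, uniformly nondegenerate, measurable coefficients are locally H\"older continuous \cite{KS1}. So $u\in C(U^\circ)$.

Let $w$ be the upper semicontinuous envelope of $u^+$ on $U$. Suppose that $w(P)>0$, and that a smooth $\varphi$ touches $w$ from above at $P$, with $\varphi_t-L\varphi$ bounded below by a positive constant near $P$. Adding a quartic term, we make the contact strict. There are then a relative neighborhood $V\Subset U$ of $P$, and $\kappa>0$, such that $\varphi_t\geq L\varphi$ on $V^\circ$, $\varphi\geq\kappa$ on $\bar V$, and $\varphi-\kappa\geq w$ on $\bar V\setminus V$. Since $u=0$ on $\Gamma$, the martingale property gives
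$$u(t,x)\leq\EE_x(\varphi-\kappa)(t-\tau,X_\tau)\leq\varphi(t,x)-\kappa\quad\hbox{on }V.$$
Hence $w(P)\leq\varphi(P)-\kappa$, which is a contradiction. So $w$ is a subsolution wherever it is positive. For $V\Subset U^\circ$ no killing occurs, and the same argument shows that $\pm u$ are subsolutions on $U^\circ$.

It remains to show that $w=0$ on $\partial^T\Om$. Let $x\in\partial^T\Om$, $r\leq1$, and $Q:=Q_r(t,x)\Subset U$. For $\eta\geq0$, put $\Gamma_\eta:=\Gamma\cup\{z\in\bar\Om:\dist(z,\partial^T\Om)\leq\eta\}$. Let $p_\eta(s,y)$ be the probability that the space-time process started at $(s,y)\in Q$ leaves $Q$ strictly before it meets $\Gamma_\eta$. For $\eta>0$, the preceding argument applies to $p_\eta$, with $\Gamma_\eta$ in place of $\Gamma$. As $p_\eta$ vanishes near $\partial^T\Om$, its upper semicontinuous envelope belongs to $\cS(Q)$.

We iterate Lemma \ref{lem:decay}, starting from $Q_{r/2}(t',x)$, and let $t'\uparrow t$. This gives $p_\eta\leq2^{-j}$ on $Q_{\eta_1^jr/2}(t,x)$. By continuity of the paths, $p_\eta\uparrow p_0$ as $\eta\downarrow0$, and so
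\begin{equation}\label{eq:survive}
p_0\leq2^{-j}\quad\hbox{on }Q_{\eta_1^jr/2}(t,x),\qquad j\geq1.
\end{equation}
Finally, $|u|\leq p_0\sup|u|$ on $Q$. Given $(t_0,x)\in U$ and $j$, we choose $r$ small and $t$ slightly larger than $t_0$. This gives $w(t_0,x)\leq2^{-j}\sup|u|$, and hence $w(t_0,x)=0$. The same reasoning applies to $u^-$.
\end{proof}

\end{document}
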